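\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\sinc}{sinc}

\begin{document}

\title[The needle on a checkerboard]{The needle on a checkerboard: a one-sided square-root law and an optimal colouring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kolountzakis proved that every black and white colouring of the unit cells of the plane has arbitrarily long segments $I$ on which one of the two colours exceeds the other by $c\sqrt{|I|}$. We prove that the winning colour can be prescribed: it can be any colour of upper density at least $1/2$. There is a corresponding result for every density. We also give an explicit colouring of the whole plane in which every segment has discrepancy at most $9\sqrt{|I|}$. The best previous bound was $C_\eps|I|^{1/2+\eps}$. Finally, we determine the least possible order of the $L^p$ discrepancy of a random needle of length $L$, for every $1\le p\le\infty$. For $p=1$ it is $\log L$.
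\end{abstract}

\maketitle

\section{Introduction}

A \emph{cell} is a square $[m,m+1)\times[n,n+1)$ with $m,n\in\Z$. A \emph{colouring} is a function $f:\R^2\to\{\pm1\}$ that is constant on cells; $+1$ is black. The \emph{discrepancy} of a segment $I$ is $|\int_If|$, where the integral is with respect to length. The letters $c,C$ denote positive absolute constants, which may change from line to line.

\subsection*{Previous results}
Kolountzakis \cite{K} proved that every colouring has arbitrarily long segments with
\begin{equation}\label{eq:K}
\Big|\int_I f\Big|\ge c\sqrt{|I|}.
\end{equation}
He also coloured the $N\times N$ board so that all segments have discrepancy $O(\sqrt{N\log N})$. The bound \eqref{eq:K} has been extended to circles, other curves and other lattices \cite{IK,KP,K2}, always for the absolute value.

For the infinite board, the best upper bound we know of is due to Iosevich and Kolountzakis \cite{IK}: there is a colouring with $|\int_If|\le C_\eps|I|^{1/2+\eps}$ for every $\eps>0$ and all segments of length at least $1$. On the finite board the logarithm can be removed by applying to the cell centres Matou\v sek's theorem on half-planes \cite{M} (for full lines) or Smirnov's recent theorem on triangles \cite{Sm} (for segments). The resulting bound $O(\sqrt N)$ depends on the size of the board rather than the length of the segment, so it does not pass to the infinite board.

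Iosevich and Kolountzakis also asked for the order of the $L^p$ discrepancy of lines crossing an $N\times N$ board when $p<2$. They showed that stripes have $L^1$ discrepancy of order $\log N$, and conjectured that no colouring does better.

\subsection*{New results}
A \emph{block} is a square made of cells. For a union of cells $A$, the upper Banach density $d^*(A)$ is the upper limit, as $N\to\infty$, of the largest proportion of an $N\times N$ block occupied by $A$. It is at least the ordinary upper density.

\begin{theorem}\label{th:one}
There is an absolute constant $c>0$ with the following property. Let $0<\delta<1$ and let $A$ be a union of cells with $d^*(A)\ge\delta$. Then there are arbitrarily long segments $I$ with
\[
|A\cap I|\ \ge\ \delta|I|+c\sqrt{\delta(1-\delta)|I|}.
\]
In particular, if the black set of a colouring $f$ has upper Banach density at least $1/2$, then $\int_If\ge c\sqrt{|I|}$ for arbitrarily long segments $I$.
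\end{theorem}

One of the two colours always has upper density at least $1/2$, so Theorem \ref{th:one} contains \eqref{eq:K}. For a balanced colouring it shows that \emph{both} colours attain an excess of order $\sqrt{|I|}$. A second-moment bound such as the one in \cite{K} cannot give this: a random variable $X$ with mean zero, $|X|\le L$ and $\E X^2=L$ may satisfy $X\le1$ everywhere.

\begin{theorem}\label{th:upper}
For $n=\sum_i d_i2^i\ge0$ written in binary, let $r_n=(-1)^{\sum_i d_id_{i+1}}$ be the Rudin--Shapiro sequence, and put $r_{-1-n}=r_n$. The colouring
\[
f_0(x,y)=(-1)^{\lfloor x\rfloor+\lfloor y\rfloor}\,r_{\lfloor x/2\rfloor}
\]
satisfies $|\int_If_0|\le9\sqrt{|I|}$ for every segment $I$ in the plane.
\end{theorem}

Both colours of $f_0$ have density $1/2$. Hence $\sqrt{|I|}$ is the exact order in \eqref{eq:K}, and in Theorem \ref{th:one} for $\delta=1/2$.

The last theorem concerns a needle of prescribed length dropped at random. Put $u(\phi)=(\cos\phi,\sin\phi)$. With $N$ running through the integers, define
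\[
D_p(f,L)=\liminf_{N\to\infty}\bigg(\frac1{8\pi N^2}\int_{[-N,N]^2}\int_0^{2\pi}\Big|\int_0^Lf(x+tu(\phi))\,dt\Big|^p d\phi\,dx\bigg)^{1/p}.
\]
Let $D_\infty(f,L)=\sup_{|I|=L}|\int_If|$, and let $D_p(L)$ be the infimum of $D_p(f,L)$ over all colourings.

\begin{theorem}\label{th:p}
For every real $L\ge2$,
\begin{align*}
c\log L&\le D_1(L)\le C\log L,\\
cL^{1-1/p}&\le D_p(L)\le C_pL^{1-1/p}&&(1<p<2),\\
\tfrac15\sqrt L&\le D_p(L)\le9\sqrt L&&(2\le p\le\infty).
\end{align*}
\end{theorem}

Beyond Theorem \ref{th:upper}, the main new point here is the lower bound for $p=1$. The lower bounds for $p>1$ are short consequences of the $L^2$ method of \cite{K}, and the upper bounds for $p<2$ use the stripes of \cite{IK}. The case $p=1$ is the infinite-board analogue of the conjecture in \cite{IK}. It implies the finite-board statement with rays in place of lines (Corollary \ref{cor:rays}). We do not prove the conjecture for full lines.

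We write $e(t)=e^{2\pi it}$ and $\sinc t=\sin(\pi t)/(\pi t)$.

\section{The optimal colouring}

The following estimate is classical \cite{Sh,Ru}. We include the proof to fix the constant.

\begin{lemma}\label{lem:RS}
For integers $a\le b$ and real $\theta$,
\[
\Big|\sum_{a\le n<b}r_ne(n\theta)\Big|\le(2+2\sqrt2)\sqrt{b-a}.
\]
\end{lemma}

\begin{proof}
Let $P_j(z)=\sum_{0\le n<2^j}r_nz^n$ and $Q_j(z)=\sum_{0\le n<2^j}r_{2^j+n}z^n$. Then $P_{j+1}=P_j+z^{2^j}Q_j$ and $Q_{j+1}=P_j-z^{2^j}Q_j$. Hence $|P_j|^2+|Q_j|^2=2^{j+1}$ on the unit circle. On a dyadic interval $[h2^j,(h+1)2^j)$, $h\in\Z$, the sequence $r$ is the coefficient sequence of $P_j$ or $Q_j$, up to sign and reversal. Such an interval therefore contributes at most $\sqrt2\cdot2^{j/2}$.

Split $[a,b)$ at the integer of $[a,b]$ divisible by the highest power of $2$ (at $0$, if $0\in[a,b]$). Each of the two parts is a disjoint union of dyadic intervals of distinct lengths. For distinct exponents $j$ we have $\sum2^{j/2}\le(1+\sqrt2)(\sum2^j)^{1/2}$. This follows by induction from $1+(1+\sqrt2)\sqrt x\le(1+\sqrt2)\sqrt{1+x}$ for $0\le x\le1$. If the parts have lengths $n_1,n_2$, the sum is thus at most $(2+\sqrt2)(\sqrt{n_1}+\sqrt{n_2})\le(2+2\sqrt2)\sqrt{b-a}$.
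\end{proof}

\begin{proof}[Proof of Theorem \ref{th:upper}]
Let $q(y)=(-1)^{\lfloor y\rfloor}$. Its integral over any interval has modulus at most $1$. So for a segment $I$ of direction $u(\phi)$,
\begin{equation}\label{eq:stripe}
\Big|\int_Iq(y)\Big|\le\min\big(|I|,\,1/|\sin\phi|\big).
\end{equation}
A segment inside one column of cells has length at most $1/|\cos\phi|$. By \eqref{eq:stripe}, its discrepancy for $f_0$ is at most $\sqrt2$.

The theorem is trivial for $|I|\le81$, and we have just dealt with vertical segments. So let $|I|>81$ and let $I$ lie on the line $y=\alpha x+\beta$. Remove at most four end pieces, each inside one column, so that what remains is empty or lies over an interval $[2a,2b]$ with $a,b\in\Z$. Then $b-a\le|I|/(2\sqrt{1+\alpha^2})$, and the integral over the remainder is
\begin{equation}\label{eq:main}
\sqrt{1+\alpha^2}\sum_{a\le n<b}r_nG(2\alpha n+\beta),\qquad
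G(y)=\int_0^1\big(q(y+\alpha x)-q(y+\alpha x+\alpha)\big)\,dx.
\end{equation}
If $\alpha=0$ then $G=0$. Otherwise $G$ is continuous and $2$-periodic. The coefficient $\hat q_k$ of $e^{i\pi ky}$ in $q$ is zero for even $k$ and has modulus $2/(\pi|k|)$ for odd $k$. Hence $\hat G_k=0$ for even $k$, and for odd $k$
\[
|\hat G_k|=|\hat q_k|\,\frac{|e^{i\pi k\alpha}-1|^2}{\pi|k\alpha|}=\frac1{2|\alpha|}\,|\hat q_k|^2\,|e^{i\pi k\alpha}-1|^2 .
\]
By Parseval's identity,
\[
\sum_k|\hat G_k|=\frac1{4|\alpha|}\int_0^2|q(y+\alpha)-q(y)|^2dy\le2\min(1,1/|\alpha|).
\]
Expand $G$ in its Fourier series and apply Lemma \ref{lem:RS} to each term. The modulus of \eqref{eq:main} is at most
\[
2(2+\sqrt2)(1+\alpha^2)^{1/4}\min(1,1/|\alpha|)\sqrt{|I|}\le2^{5/4}(2+\sqrt2)\sqrt{|I|}<8.2\sqrt{|I|}.
\]
The end pieces contribute at most $4\sqrt2<0.7\sqrt{|I|}$.
\end{proof}

\section{An invariant random model}

For the lower bounds we remove boundary effects with Furstenberg's correspondence principle \cite{F}. An \emph{invariant field} is a jointly measurable random function $F:\R^2\to[-1,1]$ with continuous covariance, whose law is invariant under translations and rotations. Its \emph{spectral measure} $\mu$ is defined by $\E F(x)F(0)=\int e(\xi\cdot x)\,d\mu(\xi)$. It is positive, rotation invariant, and has mass at most $1$. By Fubini's theorem, every finite complex measure $\sigma$ on $\R^2$ satisfies
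\begin{equation}\label{eq:spec}
\E\Big|\int F\,d\sigma\Big|^2=\int\Big|\int e(\xi\cdot x)\,d\sigma(x)\Big|^2d\mu(\xi).
\end{equation}
Put $\cA_j=\{\xi:2^{-j-1}<|\xi|\le2^{-j}\}$. The field $x\mapsto F(2^jx)$ is also invariant, and its spectral measure gives $\cA_0$ the mass $\mu(\cA_j)$.

\begin{lemma}\label{lem:model}
Let $f:\R^2\to[-1,1]$ be constant on cells and take at most two values. Let $S_i$ be blocks whose sides tend to infinity. After passing to a subsequence, there is an invariant field $F$ such that:
\begin{enumerate}
\item[(i)] almost surely, on each bounded set $F$ agrees with $f$ composed with a rigid motion;
\item[(ii)] $\E F(0)$ is the limit of the mean of $f$ on $S_i$, and for all $L>0$ and $1\le p<\infty$, $\E|\int_0^LF(t,0)\,dt|^p$ is the limit of the mean of $|\int_0^Lf(x+tu(\phi))\,dt|^p$ over $(x,\phi)\in S_i\times[0,2\pi]$;
\item[(iii)] $\mu(\{|\xi|\le1\})\ge(2/\pi)^4\,\E F(0)^2$.
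\end{enumerate}
\end{lemma}

\begin{proof}
Choose a cell of $S_i$ uniformly, with lower left corner $n_i$. By compactness, along a subsequence the array $(f(n_i+n))_{n\in\Z^2}$ converges in law to a random array $z$. The law of $z$ is shift invariant because the sides tend to infinity. Let $x_0$ be uniform in $[0,1)^2$ and let $O$ be a uniform rotation, with $z,x_0,O$ independent. Put $F(x)=z(\lfloor Ox+x_0\rfloor)$, with the floor taken in each coordinate. The law of $F$ is invariant under translations and rotations.

A finite pattern that does not occur in $f$ almost surely occurs nowhere in $z$. This gives (i). After averaging in $x_0$ and $O$, the quantities in (ii) depend on finitely many entries of $z$. This gives (ii).

By Herglotz's theorem, $\E z(n)z(0)=\int e(n\cdot\xi)\,d\mu_0(\xi)$ for a positive measure $\mu_0$ on $[-\frac12,\frac12)^2$ of mass $\E F(0)^2$. Let $\Lambda(x)=(1-|x_1|)_+(1-|x_2|)_+$. Poisson summation gives
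\[
\E\,z(\lfloor x+x_0\rfloor)z(0)=\sum_{n\in\Z^2}\Lambda(x-n)\,\E z(n)z(0)=\int\sum_{k\in\Z^2}\hat\Lambda(\xi+k)\,e((\xi+k)\cdot x)\,d\mu_0(\xi).
\]
Here $\hat\Lambda(\xi)=\sinc^2\xi_1\sinc^2\xi_2$ is nonnegative, and is at least $(2/\pi)^4$ on $[-\frac12,\frac12)^2$. The term $k=0$ gives (iii), since averaging over rotations preserves the mass of the unit disc.
\end{proof}

\section{The one-sided lower bound}

\begin{proposition}\label{pr:one}
Let $F$ be an invariant field with $\E F(0)=0$, and let $\eps,\tau_0>0$. Suppose that, almost surely,
\begin{equation}\label{eq:H}
\int_IF\le\eps\sqrt\tau\qquad\text{for all $\tau\ge\tau_0$ and all segments $I$ with $|I|\le\tau$.}
\end{equation}
Then $\mu(\cA_0)\le C\eps^2$. The constant does not depend on $\tau_0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:one}, assuming Proposition \ref{pr:one}]
Let $f=\mathbf 1_A-\delta$ and $\eps>0$. Suppose that $\int_If\le\eps\sqrt{|I|}$ whenever $|I|\ge L_0$. It suffices to show that $\delta(1-\delta)\le C\eps^2$.

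Apply Lemma \ref{lem:model} to blocks on which the density of $A$ tends to $d^*(A)$. Then $\E F(0)\ge0$, and \eqref{eq:H} holds with $\tau_0=(L_0/\eps)^2$. For $L\ge\tau_0$ the average $M_L=L^{-1}\int_0^LF(t,0)\,dt$ is at most $\eps/\sqrt L$, and its mean is $\E F(0)$. So $\E F(0)=0$. Since $F$ takes the values $1-\delta$ and $-\delta$, we get $\E F(0)^2=\delta(1-\delta)$. Moreover
\[
\mu(\{0\})\le\E M_L^2\le\E|M_L|=2\,\E(M_L)_+\le2\eps/\sqrt L,
\]
so $\mu(\{0\})=0$.

For $j\ge0$ the field $F(2^jx)$ satisfies \eqref{eq:H} with $2^{-j/2}\eps$ in place of $\eps$. The proposition gives $\mu(\cA_j)\le C2^{-j}\eps^2$. Summing over $j$ and using Lemma \ref{lem:model}(iii) gives $\delta(1-\delta)\le C\eps^2$.
\end{proof}

We now prove the proposition. A suitably smoothed integral over a needle of length $\ell$ has mean square at least $c\mu(\cA_0)\ell$. Needles on which the integral is $O(\eps\sqrt\ell)$ account for only $O(\eps^2\ell)$ of this. We must show the same for the rare \emph{heavy} needles, on which the integral of $F$ is large and negative. Short needles are never heavy, so we follow the contribution of heavy needles as the length doubles. An integration by parts in the space of lines shows that this contribution, per unit length, grows essentially only near the threshold of heaviness. There \eqref{eq:H} controls it. The plan is suggested by stopping-time arguments in the Walsh phase plane \cite{T}, but we use no result from that theory.

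\subsection*{Step 0: a majorant}
Fix a Schwartz function $\kappa\ge0$ on $\R$ with $\int\kappa=1$, such that $\hat\kappa$ has compact support and $|\hat\kappa|\ge\frac12$ on $[-1,1]$. Put
\[
k(t,y)=\int F(t,y-h)\kappa(h)\,dh,\qquad g=\partial_yk .
\]
These functions are smooth in $y$, with bounded $y$-derivatives. For a compact interval $J$ define functions of $(\alpha,\beta)\in\R^2$ by
\[
K_J=\int_Jk(t,\alpha t+\beta)\,dt,\qquad V_J=\int_Jg(t,\alpha t+\beta)\,dt=\partial_\beta K_J .
\]
Let $w(h)=\frac12(1+|h|)^{-2}$, so that $\int w=1$. For a function $Y(\alpha,\beta)$, let $\|Y\|$ denote the function $\int|Y(\alpha,\beta+h)|w(h)\,dh$ of $(\alpha,\beta)$. Define
\[
m_J=\sup_{J'\subset J}\|K_{J'}\|,\qquad \nu_J=-\int K_J(\alpha,\beta+h)w(h)\,dh,
\]
where $J'$ runs over subintervals. Clearly $m_J\le|J|$, and $m_J$ increases with $J$. Also $m_J\le m_{J_1}+m_{J_2}$ when $J$ is split into two intervals $J_1,J_2$. The quantity $\nu_J$ is additive in $J$, and $\E\nu_J=0$. For fixed $\alpha$, the joint law of all these quantities is unchanged if we shift $\beta$, or shift all intervals by the same amount. We need three more properties.

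\smallskip
(a) \emph{If $J'\subset J$, then $|K_{J'}|+|V_{J'}|+\|V_{J'}\|\le Cm_J$.}

Take a Schwartz function $\eta$ with $\hat\eta=1$ on the support of $\hat\kappa$. Convolving in $\beta$, we have $K_{J'}=K_{J'}*\eta$ and $V_{J'}=K_{J'}*\eta'$. Now use $|\eta|+|\eta'|+|\eta'|*w\le Cw$.

\smallskip
(b) \emph{If $J\subset[-\tau,\tau]$, then $m_J$ is Lipschitz in $(\alpha,\beta)$, and almost everywhere $|\partial_\beta m_J|\le Cm_J$ and $|\partial_\alpha m_J|\le C\tau m_J$.}

For $[a,b]\subset J$, integration by parts in $t$ gives
\[
\partial_\alpha K_{[a,b]}=\int_a^bt\,g(t,\alpha t+\beta)\,dt=bV_{[a,b]}-\int_a^bV_{[a,t]}\,dt .
\]
So (a) gives $\|\partial_\alpha K_{[a,b]}\|\le C\tau m_J$. Hence $\|K_{[a,b]}\|$ changes by at most $C\tau\int_{\alpha_1}^{\alpha_2}m_J\,d\alpha$ between two slopes $\alpha_1<\alpha_2$. The same is then true of the supremum $m_J$. The argument for $\beta$ is identical, using $\|V_{[a,b]}\|\le Cm_J$. Since $m_J$ is bounded, (b) follows.

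\smallskip
(c) \emph{If $|J|\le\tau$ and $\tau\ge\tau_0$, then $-\eps\sqrt\tau\le\nu_J\le m_J\le\nu_J+4\eps\sqrt\tau$.}

Let $J'\subset J$. By \eqref{eq:H}, $\int_{J'}F(t,\alpha t+\beta)\,dt\le(1+\alpha^2)^{-1/4}\eps\sqrt\tau$ for all $\alpha,\beta$. As $\kappa\ge0$, we get $K_{J'}\le\eps\sqrt\tau$, and so $\nu_{J'}\ge-\eps\sqrt\tau$. It also follows that $|K_{J'}|\le2\eps\sqrt\tau-K_{J'}$, whence $\|K_{J'}\|\le2\eps\sqrt\tau+\nu_{J'}$. Finally $\nu_{J'}\le\nu_J+2\eps\sqrt\tau$, because $J\setminus J'$ consists of at most two intervals. The inequality $\nu_J\le m_J$ is immediate.

\smallskip
Let $\ell$ be a power of $2$ and put
\[
\lambda=10\eps\sqrt\ell .
\]
Take $\ell$ so large that $\ell,\lambda\ge\max(\tau_0,2)$. Call $J$ \emph{heavy} if $m_J>\lambda$, and let $H_J$ be the indicator of this event. A heavy interval has $|J|>\lambda\ge\tau_0$. From now on $\tau$ runs over the powers of two $1,2,4,\dots$. We use the probability average
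\[
\av Y=\E\int_{-1}^1\int_0^1Y(\alpha,\beta)\,\rho(\alpha)\,d\beta\,d\alpha,\qquad\rho(\alpha)=1-|\alpha| .
\]

\subsection*{Step 1: heavy intervals are rare}
We claim that, for every fixed $(\alpha,\beta)$,
\begin{equation}\label{eq:rare}
\E\,m_JH_J\le\frac{\lambda\tau}{5\ell}\qquad\text{if }|J|=\tau\le\ell .
\end{equation}
Divide $[0,\ell]$ into $\ell/\tau$ intervals of length $\tau$, and let $J_1,\dots,J_n$ be the heavy ones. Their complement consists of at most $n+1$ intervals. Apply (c) at scale $\ell$, where $\eps\sqrt\ell=\lambda/10$:
\[
\nu_{[0,\ell]}\ge\sum_{i=1}^n\Big(m_{J_i}-\frac{4\lambda}{10}\Big)-\frac{(n+1)\lambda}{10}\ge\frac12\sum_{i=1}^nm_{J_i}-\frac\lambda{10}.
\]
The left side has mean zero, so \eqref{eq:rare} follows by shift invariance.

\subsection*{Step 2: a bound summed over all scales}
In Steps 2--4, for $\tau\le\ell/2$, write
\[
J=[-\tau,\tau],\quad J_-=[-\tau,0],\quad J_+=[0,\tau],\quad m_\pm=m_{J_\pm},\quad\tilde m_\pm=\min(m_\pm,\lambda),
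\]
and put $\gamma(\tau)=\av{\tilde m_-\tilde m_+H_J}$. We claim that
\begin{equation}\label{eq:gamma}
\sum_{\tau\le\ell/2}\frac{\gamma(\tau)}\tau\le C\eps^2 .
\end{equation}

Let $\Psi(x)=x^2$ on $[0,2\lambda]$ and $\Psi(x)=4\lambda x-4\lambda^2$ for $x\ge2\lambda$. This function is increasing and $4\lambda$-Lipschitz. For $x,y\ge0$,
\[
\Psi(x+y)-\Psi(x)-\Psi(y)=\int_0^x\!\!\int_0^y\Psi''(s+t)\,dt\,ds\ge2\min(x,\lambda)\min(y,\lambda).
\]
If $J$ is heavy, then $2\tau\ge\tau_0$. So (c) and the additivity of $\nu$ give $m_-+m_+\le m_J+8\eps\sqrt{2\tau}$, and therefore
\[
2\tilde m_-\tilde m_+\le\Psi(m_J)-\Psi(m_-)-\Psi(m_+)+32\lambda\eps\sqrt{2\tau}.
\]
Multiply by $H_J$ and average. We have $H_J\ge H_{J_\pm}$, and $\av{H_J}\le2\tau/(5\ell)$ by \eqref{eq:rare}. With $b(\tau)=\av{\Psi(m_{[0,\tau]})H_{[0,\tau]}}$ this gives
\[
\frac{\gamma(\tau)}\tau\le\frac{b(2\tau)}{2\tau}-\frac{b(\tau)}\tau+\frac{C\lambda\eps\sqrt\tau}\ell .
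\]
Now sum over $\tau$. Since $\Psi(x)\le4\lambda x$, \eqref{eq:rare} gives $b(\ell)\le\lambda^2$. The sum is thus at most $\lambda^2/\ell+C\lambda\eps/\sqrt\ell\le C\eps^2$, which proves \eqref{eq:gamma}.

\subsection*{Step 3: the two halves of a heavy needle are nearly orthogonal}
For any interval $J'$ let
\[
\theta_{J'}=\min\big(1,(m_{J'}/\lambda-1)_+\big).
\]
This is $0$ unless $J'$ is heavy, and is $1$ if $m_{J'}\ge2\lambda$. Put $\Pi_\tau=V_{J_-}V_{J_+}$ and $\Gamma(\tau)=\av{\Pi_\tau\theta_J}$. We claim that
\begin{equation}\label{eq:inc}
|\Gamma(\tau)-\Gamma(\tau/2)|\le C\gamma(\tau)+C\lambda\tau/\ell\qquad(2\le\tau\le\ell/2).
\end{equation}
With $J_0=[-\tau/2,\tau/2]$ we have
\begin{equation}\label{eq:split}
\Gamma(\tau)-\Gamma(\tau/2)=\av{\Pi_{\tau/2}(\theta_J-\theta_{J_0})}+\av{(\Pi_\tau-\Pi_{\tau/2})\theta_J}.
\end{equation}
If $\theta_J\ne\theta_{J_0}$, then $J$ is heavy and $m_{J_0}<2\lambda$. In that case (a) gives
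\[
|\Pi_{\tau/2}|\le C\min(m_-,2\lambda)\min(m_+,2\lambda).
\]
So the first term of \eqref{eq:split} has modulus at most $C\gamma(\tau)$.

For the second term write $g_s=g(s,\alpha s+\beta)$ and $k_t=k(t,\alpha t+\beta)$. Then
\[
\Pi_\tau-\Pi_{\tau/2}=\iint_\Omega g_sg_t\,ds\,dt,\qquad
\Omega=(J_-\times J_+)\setminus\big([-\tau/2,0]\times[0,\tau/2]\big).
\]
The region $\Omega$ consists of three squares of side $\tau/2$, and $t-s\ge\tau/2$ on it. The operator $\partial_\alpha-s\partial_\beta$, which turns the line about its point with abscissa $s$, annihilates $g_s$. Hence
\[
(\partial_\alpha-s\partial_\beta)(g_sk_t)=(t-s)g_sg_t .
\]
It follows that $\Pi_\tau-\Pi_{\tau/2}=\partial_\alpha U_1-\partial_\beta U_2$, where
\[
U_1=\iint_\Omega\frac{g_sk_t}{t-s}\,ds\,dt,\qquad U_2=\iint_\Omega\frac{s\,g_sk_t}{t-s}\,ds\,dt .
\]
By (a), the integral of $g_s$ over any subinterval of $J_-$ is $O(m_-)$, and the integral of $k_t$ over any subinterval of $J_+$ is $O(m_+)$. Let $Q$ be one of the three squares and let $h$ be smooth on $Q$. Integrating by parts once in $s$ and once in $t$ gives
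\[
\Big|\iint_Qh(s,t)g_sk_t\,ds\,dt\Big|\le Cm_-m_+\sum_{i,j\in\{0,1\}}\tau^{i+j}\sup_Q|\partial_s^i\partial_t^jh| .
\]
Therefore
\begin{equation}\label{eq:U}
|U_1|\le Cm_-m_+/\tau,\qquad|U_2|\le Cm_-m_+ .
\end{equation}

Now integrate by parts in $\alpha$ and $\beta$, which is allowed by (b). The boundary terms in $\alpha$ vanish because $\rho(\pm1)=0$. The boundary terms in $\beta$ cancel in expectation, by shift invariance. Thus
\begin{equation}\label{eq:ibp}
\av{(\Pi_\tau-\Pi_{\tau/2})\theta_J}=\av{U_2\,\partial_\beta\theta_J-U_1\,\partial_\alpha\theta_J}-\E\int_{-1}^1\!\int_0^1U_1\theta_J\,\rho'(\alpha)\,d\beta\,d\alpha .
\end{equation}
The derivatives of $\theta_J$ vanish almost everywhere outside the set $\{\lambda<m_J<2\lambda\}$. On that set (b) gives $|\partial_\beta\theta_J|\le C$ and $|\partial_\alpha\theta_J|\le C\tau$, and also $m_\pm\le2\tilde m_\pm$. By \eqref{eq:U}, the first term on the right of \eqref{eq:ibp} has modulus at most $C\gamma(\tau)$. Since $m_-\le\tau$, \eqref{eq:U} also gives $|U_1|\theta_J\le Cm_JH_J$. By \eqref{eq:rare}, the last term has modulus at most $C\lambda\tau/\ell$. This proves \eqref{eq:inc}.

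We have $\Gamma(1)=0$ because $\lambda\ge2$. So \eqref{eq:inc} and \eqref{eq:gamma} give
\begin{equation}\label{eq:Gamma}
\sum_{\tau\le\ell/2}\frac{|\Gamma(\tau)|}\tau\le2\sum_{2\le\tau\le\ell/2}\frac{|\Gamma(\tau)-\Gamma(\tau/2)|}\tau\le C\eps^2+\frac{C\lambda\log\ell}\ell .
\end{equation}

\subsection*{Step 4: the mean square is small}
Let $B(\tau)=\av{V_{[0,\tau]}^2\theta_{[0,\tau]}}$, so that $B(1)=0$. Since $V_J=V_{J_-}+V_{J_+}$, shift invariance gives
\[
B(2\tau)-2B(\tau)=\av{V_{J_-}^2(\theta_J-\theta_{J_-})}+\av{V_{J_+}^2(\theta_J-\theta_{J_+})}+2\Gamma(\tau).
\]
From $m_-\le m_J\le m_-+m_+$ we get $0\le\theta_J-\theta_{J_-}\le\tilde m_+/\lambda$. This difference vanishes unless $J$ is heavy and $m_-<2\lambda$, and in that case $V_{J_-}^2\le C\lambda\tilde m_-$ by (a). So the first term is at most $C\gamma(\tau)$. The same holds for the second term, by symmetry. Divide by $2\tau$, sum over $\tau\le\ell/2$, and use \eqref{eq:gamma} and \eqref{eq:Gamma}:
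\[
B(\ell)/\ell\le C\eps^2+C\lambda\ell^{-1}\log\ell .
\]
By (a) we also have $V_{[0,\ell]}^2(1-\theta_{[0,\ell]})\le C\lambda^2$. Since $\lambda=10\eps\sqrt\ell$, it follows that
\begin{equation}\label{eq:small}
\ell^{-1}\av{V_{[0,\ell]}^2}\le C\eps^2+C\eps\,\ell^{-1/2}\log\ell .
\end{equation}

\subsection*{Step 5: comparison with the spectrum}
By \eqref{eq:spec},
\[
\av{V_{[0,\ell]}^2}=\int4\pi^2\xi_2^2\,|\hat\kappa(\xi_2)|^2\int_{-1}^1\ell^2\sinc^2\big(\ell(\xi_1+\alpha\xi_2)\big)\rho(\alpha)\,d\alpha\,d\mu(\xi).
\]
Restrict to those $\xi\in\cA_0$ with $|\xi_1|\le|\xi_2|/2$. They satisfy $0.4\le|\xi_2|\le1$, and by rotation invariance they carry a fixed proportion of $\mu(\cA_0)$. For such $\xi$, the slopes with $|\alpha+\xi_1/\xi_2|\le1/(4\ell)$ contribute at least $c\ell$ to the inner integral. Hence $\av{V_{[0,\ell]}^2}\ge c\ell\mu(\cA_0)$. Letting $\ell\to\infty$ in \eqref{eq:small} proves Proposition \ref{pr:one}, and with it Theorem \ref{th:one}. \qed

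\section{A random needle}

The logarithm in the next proposition is analogous to the one in Littlewood's problem on exponential sums \cite{Ko,MPS}. We continue the needle integral analytically in the angle, and then apply Green's formula as in the Hardy--Stein identity \cite{St}.

\begin{proposition}\label{pr:L1}
There are absolute constants $c_1,C_1>0$ such that, for every invariant field and every $T\ge1$,
\[
\E\Big|\int_0^TF(t,0)\,dt\Big|\ge c_1\,\mu(\cA_0)\log T-C_1 .
\]
\end{proposition}

\begin{proof}
We may assume $T\ge8$. Write $\xi=r(-\sin\phi_0,\cos\phi_0)$ and let
\[
\Sigma=\{\xi:\tfrac12\le r\le1,\ |\phi_0|\le\tfrac18\}.
\]
By rotation invariance, $\mu(\Sigma)\ge c\mu(\cA_0)$. Fix a smooth function $\chi$ equal to $1$ on $\Sigma$ and supported in $\{\frac14\le r\le2,\ |\phi_0|\le\frac14\}$. For $z\in\mathbb C^2$ and $\zeta\in\mathbb C$ define
\[
\psi(z)=\int\chi(\xi)e(\xi\cdot z)\,d\xi,\qquad Z(\zeta)=\int_0^T\!\!\int_{\R^2}F(y)\,\psi(tu(\zeta)-y)\,dy\,dt .
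\]
The function $\psi$ is entire. It decays rapidly in the real directions, locally uniformly in the imaginary part. Hence $Z$ is entire. For real $\phi$, invariance gives
\begin{equation}\label{eq:real}
\E|Z(\phi)|\le\|\psi\|_{L^1(\R^2)}\,\E\Big|\int_0^TF(t,0)\,dt\Big| .
\end{equation}

\emph{An upper bound for $Z$.} Let $\zeta=\phi+i\sigma$ with $|\phi|\le\frac12$ and $0<\sigma\le\frac12$. The imaginary part of $tu(\zeta)$ is $v=t\sinh\sigma\,(-\sin\phi,\cos\phi)$. On the support of $\chi$ we have $\xi\cdot v=r\cos(\phi-\phi_0)|v|\ge|v|/6$. By Cauchy--Schwarz with the weight $1+|x|^2$, and Plancherel's theorem,
\[
\int_{\R^2}|\psi(x+iv)|\,dx\le C\big\|\chi(\xi)e^{-2\pi\xi\cdot v}\big\|_{C^2}\le C(1+|v|)^2e^{-|v|}.
\]
Integrating in $t$ and using $|F|\le1$, we get
\begin{equation}\label{eq:Zup}
|Z(\phi+i\sigma)|\le C/\sigma .
\end{equation}

\emph{A lower bound for $Z'$.} Put $a=a(\zeta)=-2\pi ir\sin(\zeta-\phi_0)$, so that $e(t\xi\cdot u(\zeta))=e^{-at}$. By \eqref{eq:spec},
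\[
\E|Z'(\zeta)|^2\ge\int_\Sigma\Big|\frac d{d\zeta}\int_0^Te^{-at}dt\Big|^2d\mu=\int_\Sigma\Big|a'\,\frac{1-(1+aT)e^{-aT}}{a^2}\Big|^2d\mu .
\]
Suppose that $\xi\in\Sigma$, $1/T\le\sigma\le\frac18$ and $|\phi-\phi_0|\le\sigma$. Then $\operatorname{Re}a\ge3\sigma$, $|a|\le9\sigma$ and $|a'|\ge3$. Hence $|(1+aT)e^{-aT}|\le10e^{-3}<\frac12$, and the integrand is at least $c\sigma^{-4}$. Integrating in $\phi$ gives
\begin{equation}\label{eq:Zlow}
\int_{-1/4}^{1/4}\E|Z'(\phi+i\sigma)|^2d\phi\ge c\,\mu(\cA_0)\,\sigma^{-3}\qquad(1/T\le\sigma\le\tfrac18).
\end{equation}

\emph{Green's formula.} Let $S=(1+|Z|^2)^{1/2}$. In the region where \eqref{eq:Zup} holds, we have $S\le C/\sigma$ and
\[
\Delta S=\frac{2+|Z|^2}{S^3}\,|Z'|^2\ge\frac{|Z'|^2}S\ge c\sigma|Z'|^2 .
\]
Fix a smooth function $\omega$ supported in $(-\frac12,\frac12)$, with $0\le\omega\le1$ and $\omega=1$ on $[-\frac14,\frac14]$. Let $W=\sigma\,\omega(\sigma)\omega(\phi)$. Then $|\Delta W|\le C\sigma$ for $\sigma\ge0$. On the line $\sigma=0$ we have $W=0$ and $\partial_\sigma W=\omega(\phi)$. So
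\[
\int\omega(\phi)S(\phi)\,d\phi=\iint_{\sigma>0}(W\Delta S-S\Delta W)\,d\phi\,d\sigma\ge c\int_{1/T}^{1/8}\!\int_{-1/4}^{1/4}\sigma^2|Z'|^2\,d\phi\,d\sigma-C .
\]
Take expectations. By \eqref{eq:Zlow}, the right side becomes at least $c\mu(\cA_0)\log(T/8)-C$. On the left, use $S\le1+|Z|$ and \eqref{eq:real}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:p}]
The upper bounds for $p\ge2$ follow from Theorem \ref{th:upper}. For $p<2$, take $f(x,y)=q(y)$ and integrate the $p$-th power of \eqref{eq:stripe} in $\phi$.

For the lower bounds we may assume $p<\infty$, since $D_\infty\ge D_2$. Fix $f$, $L$ and $p$. Apply Lemma \ref{lem:model} to blocks that realise the lower limit defining $D_p(f,L)$. With $X=\int_0^LF(t,0)\,dt$, we have $D_p(f,L)^p=\E|X|^p$ and $\mu(\{|\xi|\le1\})\ge(2/\pi)^4>0.16$.

By \eqref{eq:spec}, rotation invariance and the substitution $v=\sin\phi$,
\begin{align}
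\E X^2&=\frac2\pi\int\!\!\int_0^{\pi/2}L^2\sinc^2(L|\xi|\sin\phi)\,d\phi\,d\mu\notag\\
&\ge\frac2\pi\int\!\!\int_0^1L^2\sinc^2(L|\xi|v)\,dv\,d\mu\ \ge\ \frac{0.9\,L}\pi\int\min(L,1/|\xi|)\,d\mu .\label{eq:L2}
\end{align}
In the last step we used that $\sinc^2$ decreases on $[0,1]$ and that $\int_0^1\sinc^2=0.4514\ldots$. As $0.16\cdot0.9/\pi>1/25$, we get $\E X^2\ge L/25$. This settles $p\ge2$. For $1\le p<2$, the bound $|X|\le L$ gives
\[
\E|X|^p\ge L^{p-2}\,\E X^2\ge L^{p-1}/25 .
\]
This settles $1<p<2$, and also $p=1$ when $L$ is below any fixed absolute constant.

It remains to treat $p=1$ with $L$ large. If $\mu(\{|\xi|\le1/\log L\})\ge0.08$, then \eqref{eq:L2} gives $\E|X|\ge\E X^2/L\ge c\log L$. Otherwise the annuli $\cA_j$ with $1\le2^j\le\log L$ have total mass at least $0.08$. Since $\sum_{j\ge0}2^{-j/2}<4$, one of them satisfies
\[
\mu(\cA_j)\ge0.02\cdot2^{-j/2}\ge0.02\,(\log L)^{-1/2}.
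\]
Apply Proposition \ref{pr:L1} to $F(2^jx)$ with $T=L/2^j$:
\[
\E|X|\ge2^j\big(c_1\mu(\cA_j)\log(L/2^j)-C_1\big).
\]
When $L$ exceeds an absolute constant, $\log(L/2^j)\ge\frac12\log L$ and $C_1\le\frac14c_1\mu(\cA_j)\log L$. Hence $\E|X|\ge\frac14c_12^j\mu(\cA_j)\log L\ge c\log L$.
\end{proof}

\begin{corollary}\label{cor:rays}
Let $f$ be a colouring of the board $[0,N)^2$, $N\ge4$, extended by zero. Let $R(x,\phi)=\int_0^\infty f(x+tu(\phi))\,dt$. Then the mean of $|R|$ over $[0,N)^2\times[0,2\pi]$ is at least $c\log N-2$.
\end{corollary}

\begin{proof}
Call this mean $M$. Let $\tilde f$ be the periodic extension of the board and let $L=\sqrt N$. Then $D_1(\tilde f,L)$ is the mean discrepancy of a needle starting in the board. Needles that leave the board have probability at most $4L/N$, so they contribute at most $4$. On every other needle the integral equals $R(x,\phi)-R(x+Lu(\phi),\phi)$, with both points in the board. Hence $c\log L\le D_1(\tilde f,L)\le4+2M$.
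\end{proof}

\end{document}
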